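\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\ep{\varepsilon}\def\Om{\varOmega}\def\bO{\overline\varOmega}\def\pO{\partial\varOmega}
\def\e{\mathrm e}\def\cA{\mathcal A}\def\cO{\mathcal O}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\argmin}{arg\,min}
\title[The optimal transition window]{Metastability for parabolic equations with drift: the optimal transition window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study linear parabolic equations with diffusion of size $\ep$ and a drift with a globally stable point. Their solutions are known to switch from the initial value at this point to a boundary value at time $\e^{(m_0+o(1))/\ep}$. We find the optimal size of the error. If the coefficients are Lipschitz and the point is exponentially stable, the switch occurs between the times $\ep^C\e^{m_0/\ep}$ and $\e^{m_0/\ep+C\ep^{-1/3}}$. We obtain the corresponding window for $C^\alpha$ coefficients, for every $0<\alpha<2$, and show that both ends are attained in dimensions $n\ge2$. Without exponential stability, the term $o(1)$ can tend to zero arbitrarily slowly when $n\geq3$.
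\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the time at which the solution $u^\ep$ of
\begin{equation}\label{pde}
u^\ep_t=L_\ep u^\ep:=\ep\tr[a(x)D^2u^\ep]+b(x)\cdot Du^\ep\quad\text{in }Q:=\Om\times(0,\infty),
\end{equation}
with $u^\ep=g\in C(\bO)$ on the parabolic boundary of $Q$, leaves its metastable state.

Suppose that $a$ and $b$ are Lipschitz, that $b$ points inward on $\pO$ and that its flow is attracted to $0\in\Om$. Let $m_0$ be the minimum over $\pO$ of the quasi-potential $V$. Extending work of Freidlin and Wentzell \cite{FW}, Ishii and Souganidis \cite[Theorem 1]{IS} proved that $u^\ep(x,\e^{\lambda/\ep})$ tends to $g(0)$ if $0<\lambda<m_0$, and to $g_0$ if $\lambda>m_0$ and $g=g_0$ on $\argmin(V|\pO)$. This leaves out a window of times $\exp(m_0/\ep+o(1/\ep))$. Our aim is to find how wide the window really is.

More is known for smooth data. Day proved the leveling of stationary solutions and the exponential law of the exit time \cite{D1,D2}. Under smoothness and nondegeneracy conditions, the mean exit time obeys an Eyring--Kramers formula, with a power of $\ep$ as prefactor. See Day \cite{D3} and Le Peutrec, Michel and Nectoux \cite{LMN}, and, for several wells, Landim, Lee and Seo \cite{LLS} and Nectoux \cite{N}. A finite time analogue is the vanishing viscosity rate $\ep|\log\ep|$ of Chaintron and Daudin \cite{CD}. We know of no earlier improvement of the term $o(1/\ep)$ for general Lipschitz coefficients, and we will see that the prefactor is then not polynomial in general.

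We now list the assumptions. We write $C^\alpha$ for $C^{0,\alpha}$ if $\alpha\le1$ and for $C^{1,\alpha-1}$ if $\alpha>1$. An \emph{orbit} is any forward solution of $\dot X=b(X)$; uniqueness is not required.
\begin{itemize}
\item[(A1)] $a,b\in C^\alpha_{\rm loc}(\R^n)$ for some $\alpha\in(0,2)$.
\item[(A2)] $a$ is symmetric and $\theta I\le a\le\theta^{-1}I$ for some $\theta>0$.
\item[(A3)] $\Om$ is a bounded connected open set of class $C^1$ containing $0$.
\item[(A4)] Every orbit tends to $0$. For each $\delta>0$ there is $r>0$ such that orbits starting in $B_r$ stay in $B_\delta$.
\end{itemize}
These hold throughout. The next two are used only where stated.
\begin{itemize}
\item[(A5)] $b\cdot\nu<0$ on $\pO$, where $\nu$ is the outer unit normal.
\item[(E)] Near $0$ there is a Lipschitz function $\Phi\ge|x|^2$ with $\Phi(0)=0$ and, for some $c>0$, $\ b\cdot D\Phi\le-c(\Phi+|D\Phi|^2+|b|^2)$ a.e.
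\end{itemize}
The setting of \cite{IS} is (A1)--(A5) with $\alpha=1$. For $\alpha\ge1$, condition (E) is equivalent to the local exponential stability of $0$; see Section \ref{s:qp}. For any $\alpha$ it holds, with a quadratic $\Phi$, if $Db(0)$ exists and its eigenvalues have negative real parts.

Let $\Om_0$ be the set of points all of whose orbits stay in $\Om$. It is a neighborhood of $0$, and it equals $\Om$ under (A5). Set
\[
H(x,p)=a(x)p\cdot p+b(x)\cdot p,\qquad L(x,\xi)=\tfrac14a(x)^{-1}(\xi-b(x))\cdot(\xi-b(x)).
\]
The action of a Lipschitz path $\gamma$ is $\cA(\gamma)=\int L(\gamma,\dot\gamma)\,dt$. The quasi-potential $V(x)$ is the infimum of $\cA$ over paths in $\bO$ from $0$ to $x$, and $m_0=\min_{\pO}V$.

Let $1/T_\ep$ be the principal Dirichlet eigenvalue of $-L_\ep$ in $\Om$, and let $\mu_\ep$ be the $L_\ep$-harmonic measure on $\pO$ with pole at $0$. The two ends of the window are measured by
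\[
\omega^-_\ep:=\ep^{-\frac{(1-\alpha)_+}{1+\alpha}}\,|\log\ep|\qquad\text{and}\qquad\omega^+_\ep:=\ep^{-\frac{2-\alpha}{2+\alpha}} .
\]

\begin{thm}\label{t:main}
Assume (A1)--(A4). Let $g\in C(\bO)$, let $K\subset\Om_0$ be compact, and let $\sigma(\ep)\to\infty$ as $\ep\to0$.
\begin{enumerate}
\item[(i)] Uniformly on $K\times[\sigma(\ep),\infty)$,
\[
u^\ep(x,t)=\e^{-t/T_\ep}g(0)+(1-\e^{-t/T_\ep})\int g\,d\mu_\ep+o(1).
\]
Moreover $\ep\log T_\ep\to m_0$, and $\mu_\ep(V\ge m_0+s)\to0$ for each $s>0$.
\item[(ii)] Assume (E). There is $C>0$ such that, for all small $\ep$,
\begin{equation}\label{window}
-C\omega_\ep^-\le\log T_\ep-\frac{m_0}\ep\le C\omega_\ep^+ ,
\end{equation}
and $\mu_\ep(V\ge m_0+s)\le\exp(-s/\ep+C\omega^+_\ep)$ for all $s>0$.
\item[(iii)] Assume (E) and (A5). There is $C>0$, depending only on $a,b,\Om$, such that
\[
u^\ep\to g(0)\quad\text{uniformly on }K\times[\sigma(\ep),\,\e^{m_0/\ep-C\omega^-_\ep}].
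\]
If $g=g_0$ on $\argmin(V|\pO)$, then, for every compact subset $K'$ of $\Om\cup\argmin(V|\pO)$,
\[
u^\ep\to g_0\quad\text{uniformly on }K'\times[\e^{m_0/\ep+C\omega^+_\ep},\,\infty).
\]
\end{enumerate}
\end{thm}

Part (i) is a version, for rough data, of the results of \cite{FW,D1,D2}. The new content lies in (ii), (iii) and the next two theorems. For Lipschitz coefficients, \eqref{window} reads
\[
\ep^C\e^{m_0/\ep}\le T_\ep\le\e^{m_0/\ep+C\ep^{-1/3}}.
\]
Neither end of \eqref{window} can be improved, for any $\alpha$.

\begin{thm}\label{t:sharp}
Let $n\ge2$, $0<\alpha<2$, $a=I$ and $\Om=B_1$. There are drifts $b^+$ and $b^-$ satisfying (A1)--(A5) and (E), and $c>0$, such that for all small $\ep$
\[
\log T_\ep-\frac{m_0}\ep\ge c\,\omega^+_\ep\ \text{ for }b^+,\qquad\log T_\ep-\frac{m_0}\ep\le-c\,\omega_\ep^-\ \text{ for }b^-.
\]
\end{thm}

In particular both behaviors occur at the exponent $\lambda=m_0$ omitted in \cite{IS}. It is natural to hope that some window survives without (E). This is false.

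\begin{thm}\label{t:norate}
Let $n\ge3$, $a=I$ and $\Om=B_1$, and let $\omega$ be any positive function with $\omega(\ep)=o(1/\ep)$. There is a Lipschitz drift satisfying (A4) and (A5) for which
\[
\limsup_{\ep\to0}\frac{|\log T_\ep-m_0/\ep|}{\omega(\ep)}=\infty .
\]
\end{thm}

Our proof does not determine the sign of the deviation in Theorem \ref{t:norate}, and we do not know the optimal window in the plane without (E).

The paper is organized as follows. Section \ref{s:qp} provides nearly optimal paths and strict sub-solutions. Section \ref{s:low} bounds the exit time from below. As in \cite[Section 3]{IS} we use a barrier that grows linearly in time, but we estimate it by the weighted energy method of Agmon and Davies \cite{Ag,Da}, so that $V$ need not be smoothed. Section \ref{s:up} gives the upper bound by a control argument in the spirit of Fleming \cite{Fl}. Sections \ref{s:ac} and \ref{s:main} complete the proof of Theorem \ref{t:main}. Theorems \ref{t:sharp} and \ref{t:norate} are proved in Sections \ref{s:sharp} and \ref{s:deg}. The latter uses a variant, built in the Appendix, of Whitney's function that is not constant on an arc of critical points \cite{W}. The relevance of Sard's theorem to action functionals is known from weak KAM theory \cite{FFR}.

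\smallskip\noindent\emph{Notation and terminology.} Positive constants $c,C$ may change from line to line and do not depend on $\ep$, which is always small. We put
\[
\beta=\alpha\wedge1,\qquad\kappa=\ep^{-\frac{1-\beta}{1+\beta}},\qquad\delta=\ep^{\frac2{2+\alpha}},
\]
so that $\omega^-_\ep=\kappa|\log\ep|\le C\omega_\ep^+$ and $\ep\omega^+_\ep=\delta^\alpha=\ep^2/\delta^2$.

We denote by $X_t$ the diffusion with generator $L_\ep$ \cite{SV}, by $\P_x$ its law when $X_0=x$, and by $\tau$ its exit time from $\Om$. To define it, we modify $a$ and $b$ outside a large ball so that they are constant near infinity. The principal eigenfunction $\varphi^\ep>0$ is normalized by $\max\varphi^\ep=1$, and $v^\ep$ solves $L_\ep v^\ep=0$ in $\Om$ with $v^\ep=g$ on $\pO$. Both belong to $C^2(\Om)\cap C(\bO)$, and
\begin{gather*}
u^\ep(x,t)=\E_xg(X_{t\wedge\tau}),\qquad v^\ep(x)=\E_xg(X_\tau),\\
\e^{-t/T_\ep}\varphi^\ep(x)=\E_x[\varphi^\ep(X_t);\tau>t].
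\end{gather*}
The measure $\mu_\ep$ is the law of $X_\tau$ under $\P_0$.

\section{The quasi-potential, paths and sub-solutions}\label{s:qp}

Recall that $V$ is Lipschitz on $\bO$, $V(0)=0$ and $H(x,DV)\le0$ a.e. Suppose that $\phi$ is Lipschitz near a path $\gamma:[0,S]\to\R^n$ and that $H(x,D\phi)\le-f$ a.e.\ there, with $f$ continuous. Then
\begin{equation}\label{fenchel}
\cA(\gamma)\ge\phi(\gamma(S))-\phi(\gamma(0))+\int_0^Sf(\gamma)\,dt .
\end{equation}
This follows from $L(x,\xi)+H(x,p)\ge p\cdot\xi$, after mollifying $\phi$ and using the convexity of $H$.

By (A4) and Kurzweil's converse Lyapunov theorem (see \cite{CLS}), there is a smooth proper function $\Psi$ with $\Psi(0)=0$ such that $\Psi>0$ and $b\cdot D\Psi<0$ off the origin. Fix an open sublevel set $\cO\supset\bO$ of $\Psi$. Orbits starting in $\bO$ stay in $\cO$ and tend to $0$ uniformly.

Suppose that $b$ is Lipschitz, with flow $X(t;x)$. Then (E) gives $|D\Phi|\le C|b|\le C|x|$. Hence $\Phi$ is comparable to $|x|^2$, and it decays exponentially along orbits. Conversely, suppose that $|X(S;x)|\le|x|/2$ near $0$ for some $S$. Then $\Phi=\int_0^S|X(t;x)|^2dt$ is comparable to $|x|^2$, with $|D\Phi|\le C|x|$ and $b\cdot D\Phi\le-\frac34|x|^2$, so a multiple of $\Phi$ satisfies (E). This proves the equivalence stated in the Introduction.

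\begin{lem}\label{l:lyap}
Under (E) there is a Lipschitz function $\phi$ on $\cO$ such that $\phi\ge c|x|^2$ and $H(x,D\phi)\le-c\phi$ a.e.\ in $\cO$, and $c_1V\le\phi\le V$ on $\bO$ for some $c_1\in(0,1]$.
\end{lem}

\begin{proof}
Let $\chi$ be a cutoff supported where (E) holds, with $\chi=1$ on $B_r$, and let $0<s<\inf_{|x|\ge r}\Psi$. For large $A$, the function $\Phi_1=\chi\Phi+A(\Psi-s)_+$ satisfies $b\cdot D\Phi_1\le-1$ a.e.\ in $\cO\cap\{\Psi>s\}$. It therefore satisfies the differential inequality of (E) in all of $\cO$. A small multiple $\phi$ of $\Phi_1$ then has $\phi\geq c|x|^2$ and $H(x,D\phi)\le-c(\phi+|b|^2)$.

By \eqref{fenchel}, $\phi\le V$, and $\int_0^\infty|b|^2dt\le C\phi(x)$ along any orbit from $x$. For $x$ near $0$ the orbit stays in $\Om$, and running it backwards gives $V(x)\le C\int_0^\infty|b|^2dt\le C\phi(x)$. Away from $0$ the inequality $V\le C\phi$ is clear.
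\end{proof}

\begin{lem}\label{l:path}
Fix $\eta>0$. There is $M$ such that, for small $\ep$ and each $x\in\bO$, some path $\gamma:[0,S]\to\cO$ satisfies $\gamma(0)=x$, $\dist(\gamma(S),\Om)\ge\ep$, $\cA(\gamma)\le m_0+\eta$ and
\begin{equation}\label{tail}
S\le M|\log\ep|,\qquad\int_0^S(1+S-t)^6\,|\dot\gamma-b(\gamma)|^2dt\le M .
\end{equation}
Under (E) this holds with $\eta=C\ep$ and $M$ independent of $\ep$.
\end{lem}

\begin{proof}
Fix $x_0\in\argmin(V|\pO)$. All our paths end with the segment $x_0+t\nu(x_0)$, $0\le t\le2\ep$. Its action is $O(\ep)$, and by (A3) its endpoint is at distance at least $\ep$ from $\Om$. For fixed $\eta$, follow an orbit from $x$ into a small ball, go to $0$ along a segment in unit time, and continue along a fixed nearly optimal path to $x_0$.

Now assume (E). Given $x_j$ with $V(x_j)=2^{-j}m_0$, take a path in $\bO$ from $0$ to $x_j$ with action at most $(1+\ep)V(x_j)$. Let $x_{j+1}$ be its last point where $V=V(x_j)/2$, and let $\gamma_j$ be the remaining arc. Then $\cA(\gamma_j)\le(\frac12+\ep)2^{-j}m_0$. By \eqref{fenchel} and Lemma \ref{l:lyap}, $\int V\,dt\le CV(x_j)$ along the whole path. Since $V\ge V(x_j)/2$ on $\gamma_j$, the duration of $\gamma_j$ is at most $C$.

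We have $|x_J|\le\ep^{1/\beta}$ for some $J=O(|\log\ep|)$. Since $\phi$ decays exponentially along orbits, an orbit from $x$ enters the same ball in time $O(|\log\ep|)$. Join it to $x_J$ in unit time by a segment, on which $|\dot\gamma-b(\gamma)|\le C\ep$. Then follow $\gamma_{J-1},\dots,\gamma_0$. The total action is at most $m_0+C\ep$, and the integral in \eqref{tail} is at most $C+C\sum_j(1+j)^62^{-j}$.
\end{proof}

\begin{lem}\label{l:weight}
Fix $\Lambda\geq1$ and $\eta>0$. For small $\ep$ there are a compact set $G\ni0$ with $G+B_{3\ep}\subset\Om$, and a function $\psi$ on $\bO$ with a Lipschitz bound independent of $\Lambda,\eta,\ep$, such that
\begin{gather*}
H(x,D\psi)\le0\ \text{ a.e.\ in }\Om,\qquad H(x,D\psi)\le-\Lambda\ep\kappa\ \text{ a.e.\ in }\Om\setminus G,\\
|\psi-V|\le\eta\ \text{ on }\bO,\qquad\psi\le\eta\ \text{ on }G .
\end{gather*}
Under (E) this holds with $\eta=C(\Lambda)\,\ep\omega^-_\ep$.
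\end{lem}

\begin{proof}
For fixed $\eta$, take $G=\{\Psi\le s\}$ and $\psi=(1-s)V+ss'(\Psi-s)_+$. Here $s$ is small, and $s'\in(0,1)$ is so small that $H(x,s'D\Psi)\le-c$ on $\Om\setminus G$. The claim follows from the convexity of $H$, since $\ep\kappa\to0$.

Under (E), let $h=\Lambda'\ep\kappa$ with $\Lambda'$ large, let $G=\{\phi\le h\}$, and put
\[
\psi=V-h\log(1+V/h)+c_1h\log(1+\phi/h).
\]
Then $D\psi=s_1DV+s_2D\phi$ with
\[
s_1=\frac V{V+h},\qquad s_2=\frac{c_1h}{\phi+h}\le\frac h{V+h}=1-s_1 .
\]
Since $H$ is convex and $H(x,0)=0$, we get $H(x,D\psi)\le-cs_2\phi$. Off $G$ this is at most $-cc_1h/2\le-\Lambda\ep\kappa$. Finally $|\psi-V|\le Ch|\log\ep|$, and $V\le h/c_1$ on $G$.
\end{proof}

\section{Estimates before the critical time scale}\label{s:low}

\begin{thm}\label{t:low}
Fix $\eta>0$. For small $\ep$, all $m\in\R$ and all $t\in(0,\infty]$,
\[
\P_0\big(\tau\le t,\ V(X_\tau)\ge m\big)\le C\ep^{-2-n/2}\,\e^{(2\eta-m)/\ep}\,\big(1+\E_0[\tau\wedge t]\big).
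\]
Under (E) this holds with $\eta=C\ep\omega_\ep^-$.
\end{thm}

The proof uses the following reduction, due to Avellaneda and Lin \cite{AL}.

\begin{lem}\label{l:div}
Near $\bO$ there are a positive function $\varrho\in C^\beta$, an antisymmetric matrix field $\Sigma\in C^\beta$ and a bounded vector field $d$ such that, for $u\in C^2$,
\[
\varrho\tr[aD^2u]=\dv\big((\varrho a+\Sigma)Du\big)+d\cdot Du\quad\text{in the sense of distributions.}
\]
\end{lem}

\begin{proof}
If $\beta=1$, take $\varrho=1$, $\Sigma=0$ and $d=-\dv a$. Otherwise extend $a$ from a neighborhood of $\bO$ to a uniformly elliptic $C^\beta$ field on a torus. There the equation $\partial_{ij}(\varrho a_{ij})=0$ has a positive solution $\varrho\in C^\beta$; see \cite{AL,Sj,BS}. Put $f_j=\partial_i(\varrho a_{ij})$ and $\Sigma_{ij}=\Delta^{-1}(\partial_jf_i-\partial_if_j)$. The Schauder estimates give $\Sigma\in C^\beta$. Since $\dv f=0$, we have $\partial_i(\varrho a_{ij}+\Sigma_{ij})=0$, so the identity holds with $d=0$.
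\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
Take $\psi$ and $G$ from Lemma \ref{l:weight}, with $\Lambda$ to be fixed below. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $G$ and supported in $G+B_\ep$. Put $m'=m-\eta-\ep$, and let $q$ solve
\[
L_\ep q=\Lambda\kappa\zeta q\ \text{ in }\Om,\qquad q=1\wedge\frac{(\psi-m')_+}\ep\ \text{ on }\pO .
\]
Then $0\le q\le1$, and $q=1$ on $\pO\cap\{V\ge m\}$. By It\^o's formula, the probability in the theorem is at most
\begin{equation}\label{ito}
\E_0\,q(X_{\tau\wedge t})\le\big(1+\Lambda\kappa\,\E_0[\tau\wedge t]\big)\sup_{G+B_\ep}q .
\end{equation}

To estimate $q$, fix $s>0$ and set
\[
\vartheta=\e^{-m'/\ep},\qquad\chi=(\e^{-\psi/\ep}-\vartheta)_+,\qquad v=(q-s)_+,\qquad w=\chi v .
\]
The function $w$ is Lipschitz with compact support in $\Om$, since $q=0$ on $\pO\cap\{\psi\le m'\}$. Moreover
\[
R:=vD\chi=-\ep^{-1}(w+z)D\psi,\qquad z:=\vartheta v\mathbf 1_{\{\chi>0\}}\in[0,\vartheta].
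\]
Note that $\chi Dv=Dw-R$ and $D(\chi w)=\chi(Dw+R)$. Multiplying the equation by $\varrho\chi w$ and using Lemma \ref{l:div}, we obtain
\begin{multline*}
\Lambda\kappa\int\varrho\zeta w^2\le-\ep\int(\varrho a+\Sigma)(Dw-R)\cdot(Dw+R)\\+\int(\varrho b+\ep d)\cdot(Dw-R)\,w .
\end{multline*}
Since $a$ is symmetric and $\Sigma$ is antisymmetric, the right side equals
\[
\int\Big(-\ep\varrho\,aDw\cdot Dw+\frac\varrho\ep H(x,D\psi)w^2+(\varrho b-2\Sigma D\psi)\cdot wDw+\mathcal E\Big),
\]
where, with $c_2=\theta\min\varrho$,
\begin{align*}
|\mathcal E|&\le C\big(\ep^{-1}z(w+z)+z|Dw|+\ep w|Dw|+w^2\big)\\
&\le\tfrac12c_2\ep|Dw|^2+Cw^2+C\ep^{-2}\vartheta^2 .
\end{align*}

For the third term, mollify $\varrho b$ and $\Sigma$ at the scale $\ell=\ep^{1/(1+\beta)}$. By antisymmetry, $\dv(\Sigma_\ell D\psi)=\partial_i(\Sigma_\ell)_{ij}\partial_j\psi$ in distributions, so no second derivative of $\psi$ appears. Integrate the mollified part by parts. With $\|\cdot\|$ the norm of $L^2(\Om)$, this gives
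\begin{align*}
\Big|\int(\varrho b-2\Sigma D\psi)\cdot wDw\Big|&\le C\ell^{\beta-1}\|w\|^2+C\ell^\beta\|w\|\|Dw\|\\
&\le\tfrac12c_2\ep\|Dw\|^2+C\kappa\|w\|^2,
\end{align*}
because $\ell^{\beta-1}=\ell^{2\beta}/\ep=\kappa$. Altogether,
\[
\int\varrho\big(\Lambda\kappa\zeta-\ep^{-1}H(x,D\psi)\big)w^2\le C\kappa\|w\|^2+C\ep^{-2}\vartheta^2,
\]
with $C$ independent of $\Lambda$ and $s$. The bracket on the left is at least $\Lambda\kappa$ a.e. Fixing $\Lambda$ large, we get $\|w\|\le C\vartheta/\ep$.

Let $s\to0$ and use $\e^{-\psi/\ep}\le\chi+\vartheta$ to find $\|\e^{-\psi/\ep}q\|\le C\vartheta/\ep$. Since $\psi\le\eta+C\ep$ on $G+B_{2\ep}$,
\[
\|q\|_{L^2(G+B_{2\ep})}\le C\ep^{-1}\e^{(2\eta-m)/\ep}.
\]
After rescaling a ball of radius $\ep$ to unit size, $\ep L_\ep$ is uniformly elliptic with bounded coefficients. As $L_\ep q\ge0$, the local maximum principle \cite[Theorem 9.20]{GT} yields
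\[
\sup_{G+B_\ep}q\le C\ep^{-n/2}\|q\|_{L^2(G+B_{2\ep})}.
\]
We conclude by \eqref{ito}, since $\kappa\le1/\ep$.
\end{proof}

\section{Estimates after the critical time scale}\label{s:up}

\begin{thm}\label{t:up}
Let $\bar T_\ep=\sup_{x\in\Om}\E_x\tau$. Then $T_\ep\le\bar T_\ep$ and $\limsup_{\ep\to0}\ep\log\bar T_\ep\le m_0$. Under (E), $\log\bar T_\ep\le m_0/\ep+C\omega^+_\ep$.
\end{thm}

The main step is a lower bound for the probability of following a path. It needs neither minimality of the path nor continuity of its velocity.

\begin{prop}\label{p:tube}
If $\gamma:[0,S]\to\cO$ satisfies \eqref{tail}, then for small $\ep$
\[
\P_{\gamma(0)}\big(|X_S-\gamma(S)|<\ep\big)\ge\exp\big(-\cA(\gamma)/\ep-C(M)\,\omega^+_\ep\big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:up}]
The identity $T_\ep\varphi^\ep(x)=\E_x\int_0^\tau\varphi^\ep(X_t)\,dt$ gives $T_\ep\le\bar T_\ep$. By Lemma \ref{l:path} and Proposition \ref{p:tube},
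\[
p:=\inf_{x\in\Om}\P_x(\tau\le M|\log\ep|)\ge\exp\big(-(m_0+\eta)/\ep-C\omega^+_\ep\big).
\]
The Markov property gives $\bar T_\ep\le M|\log\ep|/p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tube}]
Write $s=S-t$, $w=\dot\gamma-b(\gamma)$, $Y=X-\gamma$ and
\[
k(t)=k_1+k_2,\qquad k_1=\frac\ep{\delta^2(1+s)^2},\qquad k_2=\frac1{s+\ep^2}.
\]
Let $\Q$ be the law on $[0,S]$ of the diffusion which starts at $\gamma(0)$, has the same diffusion matrix as $X$, and has drift $\dot\gamma-kY$. By Girsanov's theorem, its relative entropy with respect to $\P_{\gamma(0)}$ is
\[
\mathcal H=\frac1\ep\,\E^\Q\int_0^SL(\gamma+Y,\dot\gamma-kY)\,dt .
\]

Under $\Q$ the drift of $Y$ is $-kY$. Hence $\E^\Q Y=0$, and $y=\E^\Q|Y|^2$ satisfies $\dot y\le-2ky+C\ep$ with $y(0)=0$. We have $\dot k=2k_1/(1+s)+k_2^2\le k^2$, so $C\ep/k$ is a super-solution of this differential inequality. Thus $y\le C\ep/k$, and
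\begin{equation}\label{var}
y\le C\delta^2(1+s)^2\le1,\qquad k^2y\le C\ep k,\qquad y(S)\le C\ep^3 .
\end{equation}

Put $r=b(\gamma)-b(\gamma+Y)-kY$. Expanding the quadratic form in $w+r$ gives
\begin{multline*}
L(\gamma+Y,\dot\gamma-kY)\le\tfrac14a^{-1}(\gamma+Y)w\cdot w+\tfrac12a^{-1}(\gamma)w\cdot r\\+C\big(|w|^2|Y|^{2\beta}+|r|^2\big).
\end{multline*}
For $f=a^{-1}$ and $f=b$ we have $|\E^\Q f(\gamma+Y)-f(\gamma)|\le Cy^{\alpha/2}$; when $\alpha>1$ this uses $\E^\Q Y=0$. The term $kY$ in $r$ also has mean zero. Therefore
\[
\E^\Q L(\gamma+Y,\dot\gamma-kY)\le L(\gamma,\dot\gamma)+C\big((|w|+|w|^2)y^{\alpha/2}+y^\beta+k^2y\big).
\]
By \eqref{tail}, \eqref{var} and the Cauchy--Schwarz inequality, the first error term has integral at most $C\delta^\alpha$. The second has integral at most $C\delta^{2\beta}|\log\ep|^3\le C\delta^\alpha$, as $2\beta>\alpha$. The third has integral at most $C(\ep^2/\delta^2+\ep|\log\ep|)\le C\delta^\alpha$. Hence
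\[
\mathcal H\le\cA(\gamma)/\ep+C\omega_\ep^+\le C/\ep .
\]

The event $A=\{|Y_S|<\ep\}$ has $\Q(A)\ge1-C\ep$ by \eqref{var}. The entropy inequality $\Q(A)\log(1/\P_{\gamma(0)}(A))\le\mathcal H+\log2$ now gives the claim.
\end{proof}

\section{The stationary problems and asymptotic constancy}\label{s:ac}

Let $K\subset\bO$ be compact and let $S,\eta>0$. We will use the following standard fact.
\begin{itemize}
\item[(F)] There is $c>0$ such that, for $x\in K$ and with $\P_x$-probability at least $1-\e^{-c/\ep}$, the process stays during $[0,S]$ within distance $\eta$ of some orbit starting in $K$.
\end{itemize}
Indeed, the martingale part of $X$ has quadratic variation $O(\ep)$, so (F) follows from the exponential martingale inequality and the Arzel\`a--Ascoli theorem. By (F) and the Markov property at time $t-S(r)$, for each $r>0$ there is $S(r)$ such that
\begin{equation}\label{conc}
\sup_{x\in\bO,\ t\ge S(r)}\P_x(\tau>t,\ |X_t|\ge r)\to0 .
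\end{equation}

\begin{thm}\label{t:level}
We have $T_\ep\to\infty$. Moreover $\varphi^\ep\to1$ and $v^\ep-v^\ep(0)\to0$ uniformly on each compact set $K\subset\Om_0$.
\end{thm}

\begin{proof}
Enlarge $K$ so that it is a neighborhood of $0$. By (F) there are $S,c>0$ such that
\begin{equation}\label{return}
\P_x(\tau>S,\ X_S\in K)\ge1-\e^{-c/\ep}\quad\text{for }x\in K .
\end{equation}
We keep this $c$ fixed. Using \eqref{return} at a minimum point of $\varphi^\ep$ on $K$, we get $\e^{-S/T_\ep}\ge1-\e^{-c/\ep}$. Hence $1/T_\ep\le C\e^{-c/\ep}$.

Let $f$ be one of $\pm\varphi^\ep$, $\pm v^\ep$, minus its minimum over $K$, and let $x\in K$ be a zero of $f$. Then $|f|\le C$ and $|L_\ep f|\le C\e^{-c/\ep}$. Given a small $r>0$, choose $j$ independent of $\ep$ so that $\P_x(\tau>jS,\,X_{jS}\in B_r)\ge\frac12$. By It\^o's formula and $j$ applications of \eqref{return},
\[
\tfrac12\inf_{B_r}f-Cj\e^{-c/\ep}\le\E_xf(X_{jS\wedge\tau})\le Cj\e^{-c/\ep}.
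\]
For $y\in B_r$, the rescaled Harnack inequality \cite[Theorems 9.20 and 9.22]{GT} reads
\[
\sup_{B_\ep(y)}f\le C\big(\inf_{B_\ep(y)}f+\e^{-c/\ep}\big).
\]
A chain of $O(r/\ep)$ such balls gives $f(0)\le Cj\,\e^{(Cr-c)/\ep}$, with $C$ independent of $r$. For small $r$ this tends to $0$. Using both signs, we see that the oscillations of $\varphi^\ep$ and $v^\ep$ on $K$ tend to $0$.

Finally, \eqref{conc} at a maximum point of $\varphi^\ep$ gives $\e^{-S(r)/T_\ep}\le\max_K\varphi^\ep+o(1)$. Hence $\varphi^\ep\to1$ on $K$.
\end{proof}

\section{The proof of the main theorem}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
The function $w=g-v^\ep-(g(0)-v^\ep(0))\varphi^\ep$ is bounded uniformly in $\ep$ and vanishes on $\pO$. By Theorem \ref{t:level}, for small $r$,
\[
\sup_{B_r}|w|\le\sup_{B_r}|g-g(0)|+o(1).
\]
So \eqref{conc} shows that $\E_x[w(X_t);\tau>t]\to0$ uniformly on $\bO\times[\sigma(\ep),\infty)$. That is, uniformly on this set,
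\begin{equation}\label{global}
u^\ep(x,t)=v^\ep(x)+\big(g(0)-v^\ep(0)\big)\e^{-t/T_\ep}\varphi^\ep(x)+o(1).
\end{equation}
Theorem \ref{t:level} now gives the formula in (i). The same argument with $w=1-\varphi^\ep$ gives $\P_0(\tau>T_\ep)\to1/\e$, so that
\begin{equation}\label{half}
\P_0(\tau\le T_\ep)\ge\tfrac12\quad\text{for small }\ep.
\end{equation}

Apply Theorem \ref{t:low} with $(m,t)=(m_0,T_\ep)$ and with $(m,t)=(m_0+s,\infty)$. We find
\begin{gather*}
T_\ep\ge c\,\ep^{2+n/2}\e^{(m_0-2\eta)/\ep},\\
\mu_\ep(V\ge m_0+s)\le C\ep^{-2-n/2}\e^{(2\eta-m_0-s)/\ep}\,\bar T_\ep .
\end{gather*}
Here $\eta>0$ is arbitrary, and under (E) we may take $\eta=C\ep\omega_\ep^-$. Together with Theorem \ref{t:up}, this proves the rest of (i), and (ii).

The first claim of (iii) follows from (i) and (ii) after increasing $C$. For the second, by \eqref{global} it suffices to show that $v^\ep(x_\ep)\to g_0$ whenever $x_\ep\to y\in K'$. By (i), $v^\ep(0)\to g_0$, and Theorem \ref{t:level} settles the case $y\in\Om$.

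Let $y\in\pO$, so that $g(y)=g_0$, and fix small $s,r>0$. By (A5), the orbits starting in $\bO$ lie in a compact subset of $\Om$ during $[s,S(r)]$. By (F), with probability tending to $1$, either $\tau\le s$ and $|X_\tau-y|\le Cs$, or $\tau>S(r)$ and $X_{S(r)}\in B_r$. Since $v^\ep(x_\ep)=\E_{x_\ep}v^\ep(X_{\tau\wedge S(r)})$ and $s$ is arbitrary, $v^\ep(x_\ep)\to g_0$.
\end{proof}

The convergence of $v^\ep$ on $K'$ did not use (E). Hence \eqref{global} and part (i) also contain all three assertions of \cite[Theorem 1]{IS}.

\section{Optimality of the window}\label{s:sharp}

Here we prove Theorem \ref{t:sharp}. We write $x=(x_1,x')\in\R\times\R^{n-1}$.

\begin{proof}[The upper end]
Let $b^+=-(1+|x'|^\alpha)x$. All the assumptions hold, with $\Phi=|x|^2$. The path $\e^te_1$, $t\le0$, shows that $m_0\le\frac12$.

Let $\chi\in C_c^\infty(\R^{n-1})$ be a small positive multiple of a function equal to $-|y|^2$ on the unit ball. Then $\Delta\chi+|D\chi|^2-|y|^\alpha\le-2\mu$ everywhere, for some $\mu>0$. Put
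\[
W=\tfrac12|x|^2\big(1+\mu\delta^\alpha+2\ep\chi(y)\big),\qquad y=x'/\delta .
\]
Since $y\cdot D\chi$ is bounded and $\ep^2/\delta^2=\delta^\alpha$, we have in $B_1$
\[
H(x,DW)+\ep\Delta W\le\delta^\alpha|x|^2\big(2\mu-|y|^\alpha+|D\chi|^2+\Delta\chi\big)+C_1\ep\le C_1\ep .
\]
Also $|DW|^2\ge W/4\ge0$. Let $s=W/\ep$ and $w=F(s)$, where $F(0)=0$ and $F'(s)=\e^s(1+s)^{-8C_1}$. Then
\begin{align*}
L_\ep w&=\frac{F'}\ep\big(H(x,DW)+\ep\Delta W\big)+\frac{F''-F'}\ep|DW|^2\\
&\le C_1F'(s)\Big(1-\frac{2s}{1+s}\Big)\le C .
\end{align*}
It\^o's formula and \eqref{half} give $\frac12\min_{\pO}w\le CT_\ep$. Hence
\[
\log T_\ep\ge\frac1{2\ep}+\frac\mu2\,\omega_\ep^+-C|\log\ep| .\qedhere
\]
\end{proof}

\begin{proof}[The lower end]
If $w\ge0$ and $L_\ep w\ge2$, then $L_\ep(w+T_\ep\varphi^\ep)>0$. So $w+T_\ep\varphi^\ep$ has no interior maximum, and
\begin{equation}\label{subsol}
T_\ep\le\max_{\pO}w .
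\end{equation}
For $\alpha\ge1$ take $b^-=-x$, for which $m_0=\frac12$. The radial function with $w(0)=0$ and
\[
w'(r)=\frac2\ep\,r^{1-n}\e^{r^2/2\ep}\int_0^rs^{n-1}\e^{-s^2/2\ep}ds
\]
solves $L_\ep w=2$. It gives the classical bound $T_\ep\le C\ep^{n/2}\e^{1/2\ep}$, as required.

Now let $\alpha<1$. Put $r=|x'|$, $p=|x_1|^\alpha\sgn x_1$, $\vartheta=r^2/(r^2+p^2)$ and
\[
b^-=-\big((1+\vartheta)p,\ \vartheta x'\big),\qquad U=\frac{|x_1|^{1+\alpha}}{1+\alpha}+\frac{r^2}2 .
\]
As a function of $DU=(p,x')$, the field $b^-$ is homogeneous of degree one and smooth off the origin, hence Lipschitz. So $b^-\in C^\alpha_{\rm loc}$. We have $b^-\cdot x<0$ for $x\ne0$, and $b^-\cdot DU=-|DU|^2$. In $B_1$ we also have $\frac12|x|^2\le U\le|DU|^2$. Thus (A4), (A5) and (E) hold, the last with $\Phi=2U$. Since $H(x,DU)=0$, \eqref{fenchel} gives $m_0\ge\frac12$.

Let $\ell=\ep^{1/(1+\alpha)}$ and $\rho=\ell^\alpha$, so that $\rho=\ep/\ell$ and $\rho^2=\ep\kappa$. Fix $\chi\in C^\infty_c(\R)$ with $\chi(y)=y^2$ for $|y|\le\frac14$. For a small $\mu>0$, choose a smooth $f$ on $[0,\infty)$ with $f(0)=0$ such that
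\[
f'(R)=R+1\ \text{ for }R\le1,\qquad f'(R)\ge R-\frac\mu{2R}\ \text{ for }R\ge1,
\]
with equality for $R\ge2$. Put
\[
W=\rho^2f(R)+\ep\mu\chi(y),\qquad R=r/\rho,\quad y=x_1/\ell .
\]
Where $r>0$, direct computation gives
\begin{multline*}
\rho^{-2}\big(H(x,DW)+\ep\Delta W\big)\\
\ge f'(f'-R)+\frac{|y|^{2\alpha}Rf'}{R^2+|y|^{2\alpha}}+\mu\big(\chi''-2|y|^\alpha|\chi'|\big)-\frac{\sup|f''|}\kappa .
\end{multline*}
The second term on the right is nonnegative. The third is at least $-C\mu$, with $C$ independent of $\mu$. If $R\le1$, the first term is at least $1$. If $R\ge1$, it is at least $-\mu/2$. In that case, either $|y|\le\frac14$ and the third term is at least $\mu$, or $|y|\geq\frac14$ and the second is at least $\frac1{64}$.

Fix $\mu$ small. As $\kappa\to\infty$, the right side is at least $\mu/4$ for small $\ep$. Since $W\ge-C\ep$, the function $w=\e^{W/\ep}$ satisfies $L_\ep w\ge\kappa\mu w/4\ge2$ where $r>0$. On $\{r=0\}$ it has a convex corner, because $f'(0)>0$, so $w+T_\ep\varphi^\ep$ has no interior maximum there either. Thus \eqref{subsol} applies, and
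\[
\log T_\ep\le\kappa f(1/\rho)+C\le\frac1{2\ep}-\frac\mu2\,\kappa\log\frac1\rho+C\kappa\le\frac{m_0}\ep-c\,\omega_\ep^- .\qedhere
\]
\end{proof}

\section{Degenerate equilibria}\label{s:deg}

For fixed $\ep$, the principal eigenvalue is continuous under uniform convergence of the drift \cite[Section 5]{BNV}. Hence $\log T_\ep$ is uniformly continuous, in the sup norm, on bounded sets of Lipschitz drifts. We show that $m_0$ is not, even among drifts satisfying (A4). Let $A=\{\frac12<|x|<1\}$. The next lemma is proved in the Appendix.

\begin{lem}\label{l:whitney}
Let $n\ge3$. There are $c_0>0$, smooth functions $U_k$ on $\R^n$ and smooth arcs $\varGamma_k\subset A$ with the following properties. The $U_k$ are bounded in $C^2(B_1)$, equal $|x|^2/2$ outside a fixed compact subset of $A$, and have no critical point except $0$. The values of $U_k$ at the ends of $\varGamma_k$ differ by $2c_0$, and $\rho_k:=\max_{\varGamma_k}|DU_k|\to0$.
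\end{lem}

\begin{proof}[Proof of Theorem \ref{t:norate}]
\emph{Step 1: two blocks.} Take $k$ so large that $\rho_k<\frac18$. Choose $\eta_k\in(0,1)$ with $\eta_k\rho_k\,\mathrm{length}(\varGamma_k)\le c_0/4$. Let $\lambda_k$ equal $\eta_k$ on $[0,\rho_k]$, equal $1$ on $[2\rho_k,\infty)$, and be affine in between. In $A$ put
\[
b^0_k=-DU_k,\qquad b_k^1=-\lambda_k(|DU_k|)DU_k,
\]
and extend both fields by $-x$. They are Lipschitz uniformly in $k$, because $p\mapsto\lambda_k(|p|)p$ is $3$-Lipschitz. Also $|b^1_k-b_k^0|\le2\rho_k$.

If $b=-\lambda DU$ with $0<\lambda\le1$, an orbit run backwards has action $\int|b|^2dt$, which is at most the increase of $U$ along it. For $b_k^1$, go from near $0$ to the lower end of $\varGamma_k$ along a reversed orbit. Cross $\varGamma_k$ at speed $\eta_k\rho_k$, at a cost of at most $c_0/4$. Then follow a reversed orbit to a point $y_k\in\partial B_1$. This gives a path in $\overline B_1$ from $0$ to $y_k$ with
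\begin{equation}\label{cheap}
\cA\le\tfrac12-\tfrac32c_0 .
\end{equation}

\emph{Step 2: assembling blocks.} Let $R_1=\frac12$ and $R_{i+1}\le R_i/2$. Consider drifts which equal
\[
R_iO_i\,b^{j_i}_{k_i}(O_i^{-1}x/R_i)\quad\text{in }R_iA
\]
for finitely or infinitely many $i$, and equal $-x$ elsewhere. Here $O_i$ is a rotation and $j_i\in\{0,1\}$. These drifts have a common Lipschitz constant. Each has the form $-\lambda DU$ with $0<\lambda\le1$, where $U$ is assembled from the $U_{k_i}$ in the same way. The function $U$ is comparable to $|x|^2$ and has no critical point except $0$. Hence (A4) and (A5) hold.

Suppose that $R=R_i$ and the first $i-1$ blocks have been chosen. Let $d$ be the infimum of the action over paths in $\{R\le|x|\le1\}$ from the inner to the outer sphere. Reversed orbits show that, whatever the later choices are,
\begin{equation}\label{crude}
d\le m_0\le d+R^2/2 .
\end{equation}

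\emph{Step 3: choosing the $i$-th block.} Fix $\ep_i<1/i$ with $i\,\ep_i\omega(\ep_i)\le c_0R^2/6$. Take a path as in the definition of $d$, with action at most $d+c_0R^2/2$. Given $k$, choose $O_i$ so that $RO_iy_k$ is its starting point. Compare the two drifts whose $i$-th and last block is $b_k^0$ or $b_k^1$.

For the first, $H(x,DU)=0$ in $B_R$, so \eqref{fenchel} gives $m_0\geq d+R^2/2$. For the second, \eqref{cheap} gives $m_0\le d+R^2/2-c_0R^2$. But for large $k$, their values of $\ep_i\log T_{\ep_i}$ differ by at most $c_0R^2/3$. So one of the two drifts satisfies
\[
|\ep_i\log T_{\ep_i}-m_0|\ge c_0R^2/3,
\]
and we keep its block.

Later blocks change the drift by at most $CR_{i+1}$. By \eqref{crude} at stage $i+1$, they change $m_0$ by at most $R_{i+1}^2/2$. Choose $R_{i+1}$ so small that they change $\ep_i\log T_{\ep_i}-m_0$ by at most $c_0R^2/6$. The final drift then satisfies $|\log T_{\ep_i}-m_0/\ep_i|\ge i\,\omega(\ep_i)$ for every $i$.
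\end{proof}

\section{Appendix: A construction of Whitney type}

\begin{proof}[Proof of Lemma \ref{l:whitney}]
Write points as $(t,z)\in\R\times\R^{n-1}$. Let $\xi$ be a smooth simple closed curve of length $40$ in $(-\frac12,\frac12)^2$, parametrized by arc length, with unit normal $\mathbf n$. For small $h>0$ put $N=8/h^2$ and $M=2/h$. On $Z'=\R\times[-2,2]^{n-1}$ define
\[
E(t,z)=\big(t/N+hz_1,\ \ \xi(ht)+hz_2\mathbf n(ht),\ \ hz_3,\dots,hz_{n-1}\big).
\]
For small $h$, the image lies in $Z=\R\times(-1,1)^{n-1}$ and $E$ is injective. Indeed, if two points have the same image, then their coordinates $z_2,\dots,z_{n-1}$ agree and $t-t'\in(40/h)\Z$. Thus $(t-t')/N\in5h\Z$, while $|t-t'|/N\le4h$.

As $h\to0$, the matrix $DE/h$ approaches the orthogonal group uniformly. Fix $h<\frac18$ so small that $F=E^{-1}$ satisfies $\|DF\|\le M$. By periodicity $D^2F$ is bounded, and the chain rule gives, for the iterates,
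\begin{equation}\label{iter}
\|DF^j\|\le M^j,\qquad\|D^2F^j\|\le CM^{2j}=C(N/2)^j\qquad\text{on }E^j(Z).
\end{equation}

Let $\zeta\in C_c^\infty((-2,2)^{n-1})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]^{n-1}$. Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,0]$, $\chi=0$ on $[1,\infty)$ and $|\chi'|\le2$. Define $\psi_j$ to be zero off $E(Z')$, and by
\[
\psi_j(E(t,z))=-hz_1\,\zeta(z)\,\chi\big(|t|/N-N^j-1\big)
\]
on $E(Z')$. Put $Z_j=Z\cap\{|t|<N^j+3\}$. Then $E(\overline{Z}_{j+1})\subset Z_j$, the function $\psi_j$ has compact support in $Z_j$, and the $\psi_j$ are bounded in $C^2$. Moreover
\[
\partial_t\big[(t+\psi_j)\circ E\big]\ge\frac{1-4h}N>0\ \text{ on }Z',\qquad(t+\psi_j)\circ E=\frac tN\ \text{ on }Z_{j+1}.
\]
In particular $t+\psi_j$ has no critical point.

Set $P_0=t$ and $P_{j+1}=P_j+N^{-j}\psi_j\circ F^j$, the last term being zero off $E^j(Z_j)$. By induction,
\[
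P_j\circ E^j=N^{-j}t\quad\text{and}\quad P_{j+1}\circ E^j=N^{-j}(t+\psi_j)\qquad\text{on }Z_j .
\]
So no $P_j$ has a critical point. Each $P_j$ equals $t$ outside a fixed compact subset of $Z_0$, and $\|P_{j+1}-P_j\|_{C^2}\le C2^{-j}$ by \eqref{iter}. Along the arc $E^k([-N^k,N^k]\times\{0\})$, the function $P_k$ increases from $-1$ to $1$, while $|DP_k|\le(M/N)^k\to0$.

Finally let $c_0=\frac1{40}$ and embed $\overline Z_0$ in $A$ by
\[
\Theta(t,z)=\big(\tfrac12+2c_0t\big)^{1/2}\frac{(1,z)}{|(1,z)|}.
\]
Define $U_k=\frac14+c_0P_k\circ\Theta^{-1}$ on $\Theta(Z_0)$ and $U_k=|x|^2/2$ elsewhere. These functions, and the images $\varGamma_k$ of the above arcs under $\Theta$, have the required properties.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton Univ. Press, 1982.
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization II: equations in non-divergence form, \emph{Comm. Pure Appl. Math.} 42 (1989).
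\bibitem{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, \emph{Comm. Pure Appl. Math.} 47 (1994).
\bibitem{BS} V. I. Bogachev and S. V. Shaposhnikov, Integrability and continuity of solutions to double divergence form equations, \emph{Ann. Mat. Pura Appl.} 196 (2017).
\bibitem{CD} L.-P. Chaintron and S. Daudin, Optimal rate of convergence in the vanishing viscosity for quadratic Hamilton--Jacobi equations, arXiv:2502.09103.
\bibitem{CLS} F. H. Clarke, Yu. S. Ledyaev and R. J. Stern, Asymptotic stability and smooth Lyapunov functions, \emph{J. Differential Equations} 149 (1998).
\bibitem{Da} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987).
\bibitem{D1} M. V. Day, Exponential leveling for stochastically perturbed dynamical systems, \emph{SIAM J. Math. Anal.} 13 (1982).
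\bibitem{D2} M. V. Day, On the exponential exit law in the small parameter exit problem, \emph{Stochastics} 8 (1983).
\bibitem{D3} M. V. Day, Recent progress on the small parameter exit problem, \emph{Stochastics} 20 (1987).
\bibitem{FFR} A. Fathi, A. Figalli and L. Rifford, On the Hausdorff dimension of the Mather quotient, \emph{Comm. Pure Appl. Math.} 62 (2009).
\bibitem{Fl} W. H. Fleming, Exit probabilities and optimal stochastic control, \emph{Appl. Math. Optim.} 4 (1978).
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random perturbations of dynamical systems}, 3rd ed., Springer, 2012.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{IS} H. Ishii and P. E. Souganidis, Metastability for parabolic equations with drift: part 1, arXiv:1312.5504.
\bibitem{LLS} C. Landim, J. Lee and I. Seo, Metastability and time scales for parabolic equations with drift 1 and 2, arXiv:2309.05546 and arXiv:2402.07695.
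\bibitem{LMN} D. Le Peutrec, L. Michel and B. Nectoux, Eyring--Kramers formula for the mean exit time of non-Gibbsian elliptic processes: the non characteristic boundary case, arXiv:2509.17678.
\bibitem{N} B. Nectoux, The Eyring--Kramers formula for non-Gibbsian diffusions in a double-well potential, arXiv:2612.22087.
\bibitem{Sj} P. Sj\"ogren, On the adjoint of an elliptic linear differential operator and its potential theory, \emph{Ark. Mat.} 11 (1973).
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional diffusion processes}, Springer, 1979.
\bibitem{W} H. Whitney, A function not constant on a connected set of critical points, \emph{Duke Math. J.} 1 (1935).
\end{thebibliography}
\end{document}
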